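\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ddp}{D_{\mathrm{dp}}}
\newcommand{\Dml}{D_{\mathrm{ml}}}
\newcommand{\Dmi}{D_{\mathrm{mi}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\begin{document}

\title{Weakly Private Information Retrieval\\ with Optimal Download}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user who retrieves one of $K$ files from $N$ servers can download less if the
servers are allowed to learn a little about which file is wanted. Several
protocols exploit this, but the known lower bounds on the download do not match
them in general.

We determine the optimal download, for all $N$ and $K$, when the leakage is
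measured by $(\eps,\delta)$-differential privacy and when it is measured by
maximal leakage. The result for maximal leakage also holds when up to half of the
servers collude, and the result for $\eps=0$ holds for coalitions of any size less
than $N$. For leakage measured by mutual information, we find the optimal download
to within $2/\log_2K$. Our bounds apply to all protocols, linear or not. They come
from inequalities that every protocol must satisfy, which resemble the pairing of
consecutive layers of sums that Blackburn and Etzion used to construct PIR array
codes.
\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR), introduced in~\cite{CGKS}, several servers
hold copies of the same files, and a user must obtain one file without revealing
which. When the files are long, the main cost is the amount of data downloaded. Sun
and Jafar~\cite{SJ1,SJ2} found the least possible download when the servers learn
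nothing at all.

Perfect privacy is not always needed. Toledo, Danezis and Goldberg~\cite{TDG}
proposed to replace it by differential privacy. The resulting trade-off between
leakage and download was taken up by Samy et al.~\cite{STL,SATL} under the name
\emph{leaky} PIR, and, for other measures of leakage, by Lin et al.~\cite{Lin}
under the name \emph{weakly private} information retrieval. Better protocols
followed in~\cite{ZGT,QZTL,HZZT,ZHTS,ASKK}. The basic problem of the subject is to
find the optimal trade-off, and this is the problem we consider.

The model is as follows. There are $K\ge2$ files $x_1,\dots,x_K$, independent and
uniformly distributed in $\F^L$ for some finite field $\F$. Each of $N\ge2$ servers
stores all of them. To retrieve $x_k$, the user draws a tuple $Q=(Q_1,\dots,Q_N)$
of queries from a distribution $P_k$ on a finite set, independently of the files.
Server $n$ returns a string $A_n$ over $\F$, possibly empty. Its length depends on
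$Q_n$, and its content depends on $Q_n$ and the files. The file $x_k$ must be
determined by $k$, $Q$ and the answers. The \emph{download} $D$ is the expected
total length of the answers divided by $L$, when the wanted index $\theta$ is
uniform in $[K]=\{1,\dots,K\}$. Its reciprocal is the rate of the protocol. Our
constructions have the same download for every index, so using the worst index
instead would not change any result.

Fix $T$ with $1\le T<N$. A \emph{coalition} is a set $C$ of $T$ servers, and it
sees the queries $Q_C$ sent to its members. The case $T=1$, with no collusion, is
the one usually studied. We consider three measures of what $C$ learns.
\begin{itemize}
\item The protocol is \emph{$(\eps,\delta)$-private} for $C$ if
\[
P_k(Q_C\in E)\le e^{\eps}P_j(Q_C\in E)+\delta
\]
for all $j,k\in[K]$ and all sets $E$. Here $\eps,\delta\ge0$. When $\eps=0$ this
bounds the total variation distance.
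\item The \emph{maximal leakage}~\cite{IWK} to $C$ is
\[
\rho_C=\log_2\sum_{y}\max_{k}P_k(Q_C=y).
\]
The best guess of $\theta$ from $Q_C$ is correct with probability $2^{\rho_C}/K$.
\item The \emph{information leakage} to $C$ is $I(\theta;Q_C)$, in bits.
\end{itemize}

As an example, take $N=2$, $K=3$ and $T=1$. A user who wants $x_1$ picks a row of
the following table with the stated probability, and asks the two servers for its
two entries in random order. The other files are treated symmetrically.
\[
\begin{array}{|c|c|c|}\hline
\text{nothing}&x_1&4/9\\\hline
x_2&x_1+x_2&2/9\\\hline
x_3&x_1+x_3&2/9\\\hline
x_2+x_3&x_1+x_2+x_3&1/9\\\hline
\end{array}
\]
The probability that a server receives a given query changes by a factor of at most
$2$ with the wanted file, so the protocol is $(\ln2,0)$-private. Its download is
$14/9$, whereas perfect privacy costs $7/4$.

Let $\Ddp(\eps,\delta)$ be the infimum of the download over all protocols (with any
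$\F$ and $L$) that are $(\eps,\delta)$-private for every coalition. Define
$\Dml(\rho)$ and $\Dmi(\rho)$ in the same way, for protocols whose maximal leakage,
respectively information leakage, to every coalition is at most $\rho$. Write
$z^+=\max\{z,0\}$, and put
\[
\nu=\frac NT,\qquad
\lambda=\frac{e^\eps}{e^\eps+\nu-1},\qquad
c_\eps=\frac{1-\lambda^{K-1}}{\nu-1}.
\]
We abbreviate $c_0=\nu^{-1}+\dots+\nu^{-(K-1)}$ to $c$. The optimal download under
perfect privacy is $1+c$, by~\cite{SJ1,SJ2}.

Two earlier results are closest to ours. In the first, the lower bound is due to
Samy et al.~\cite{STL,SATL} and the upper bound to Zhao et al.~\cite{ZHTS}.

\begin{theorem}\label{thm:olddp}
When $T=1$,
\[
1+\sum_{i=1}^{K-1}(Ne^\eps)^{-i}\le\Ddp(\eps,0)\le1+c_\eps .
\]
\end{theorem}

For the example above, these bounds are $21/16$ and $14/9$. As $K$ grows they tend
to $1+1/(Ne^\eps-1)$ and $1+1/(N-1)$, so they do not even decide whether a fixed
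$\eps$ is of any use for a large database. The second result is due to Qian et
al.~\cite{QZTL}; it was extended to unequally trusted servers in~\cite{HZZT}, and
colluding servers were considered in~\cite{ASKK}.

\begin{theorem}\label{thm:oldml}
When $T=1$,
\[
\Dml(\rho)\le1+c\Bigl(1-N\,\frac{2^\rho-1}{K-1}\Bigr)^{+}.
\]
\end{theorem}

As far as we know, matching lower bounds have been proved only in special cases, or
within restricted families of protocols~\cite{Lin,ZGT,HZZT,ZHTS,ASKK}.

Our goal is to close both gaps. We will prove that
\begin{equation}\label{eq:maindp}
\Ddp(\eps,\delta)=1+c_\eps(1-\nu\delta)^+
\end{equation}
whenever $T=1$ or $\eps=0$, and that
\begin{equation}\label{eq:mainml}
\Dml(\rho)=1+c\Bigl(1-\nu\,\frac{2^\rho-1}{K-1}\Bigr)^{+}
\end{equation}
whenever $T\le N/2$. In particular, both problems are solved for all $N$ and $K$
when the servers do not collude. In that case we also allow a different $\delta$ or
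$\rho$ for each server. The protocols that attain these values are known. Our
contribution is the lower bounds.

The method has a parallel in the PIR array codes of Blackburn and Etzion~\cite{BE}.
They sort servers into layers by the size of the sum they store, and take all sums
in a layer equally often. A sum that involves the wanted part is paired with a
server in the layer below, which cancels the unwanted terms. The multiplicities of
the layers are then fixed, one after another, by requiring the two sides of each
pairing to have the same size. Our argument has a similar shape. An arbitrary
protocol has no layers, but we can create them by revealing all except a given
number of files and measuring the entropy left in an answer. The need for a partner
becomes an inequality within each layer, and privacy limits the imbalance between
consecutive layers. Solving the resulting recursion gives the bound.

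The notation used from now on is the following.
\begin{enumerate}
\item $N$, $K$, $T$: the numbers of servers, of files, and of servers in a
coalition.
\item $\nu=N/T$, and $\lambda$, $c_\eps$, $c$ as defined above.
\item $\theta$: the wanted index, uniform in $[K]$.
\item $V=(C,Q_C)$: the \emph{view} of a uniformly chosen coalition $C$, which is
independent of $\theta$ and $Q$.
\item $S+j$: the set $S\cup\{j\}$, where $j\notin S$.
\item $g(j\mid S)=g(S+j)-g(S)$, for a set function $g$.
\end{enumerate}

Some cases remain open. When $T>1$ and $\eps>0$, we determine $\Ddp$ only up to an
error that is exponentially small in $K$. Formula~\eqref{eq:mainml} can fail when
$T>N/2$, and we do not know what replaces it. For $\Dmi$ our bounds agree only
asymptotically.

Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:constructions}
gives the constructions and deduces~\eqref{eq:maindp} and~\eqref{eq:mainml}.
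Section~\ref{sec:mi} treats mutual information.

\section{Lower Bounds on the Download}\label{sec:lower}

We first set up the layers and prove the pairing inequalities. The bound for
differential privacy (Theorem~\ref{thm:dp}) follows quickly. The bound for maximal
leakage (Theorem~\ref{thm:guess}) needs one more step, which turns any saving in
download into a rule for guessing $\theta$.

\subsection{Layers and pairing}

Fix a protocol. In this section entropies are scaled so that each file has entropy
$1$. For a tuple $q$ of queries, a set $C$ of servers and a set $S\subseteq[K]$,
define
\[
f_{C,q}(S)=H\bigl(A_C\mid x_{[K]\setminus S}\bigr),
\]
where the answers are computed from the fixed queries $q$. This function depends
only on the view $v=(C,q_C)$, so we also write it as $f_v$. Let $j\notin S$ and
$B=[K]\setminus(S+j)$. Since the files are independent,
\begin{equation}\label{eq:inc}
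f_v(j\mid S)=I(x_j;A_C\mid x_B)=1-H(x_j\mid A_C,x_B).
\end{equation}
So the increments $f_v(j\mid S)$ lie in $[0,1]$, and they do not increase as $S$
grows. The entropy of $A_C$ is at most its total length divided by $L$, and each
server lies in a random coalition with probability $1/\nu$. Hence
\begin{equation}\label{eq:download}
D\ge\nu\,\E f_V([K]).
\end{equation}

Part~(i) of the next lemma is the basic step in the converses of Sun and
Jafar~\cite{SJ1,SJ2}. For two servers that return sums of whole files, it expresses
the pairing constraint of~\cite{BE}: an answer that involves an unwanted file is of
no use without a partner. Part~(ii) will let us disregard the portion of an answer
that exceeds the length of one file.

\begin{lemma}\label{lem:pair}
Let $P_k(q)>0$ and $S\subseteq[K]\setminus\{k\}$. For a uniformly chosen coalition
$C$, put $X=f_{C,q}(S+k)$ and $Y=f_{C,q}(S)$.
\begin{enumerate}
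\item[(i)] We have $\nu\,\E X\ge1+\E Y$.
\item[(ii)] If $T\le N/2$, then
\[
\nu\,\E\min\{X,1\}+(\nu-1)\E(X-1)^+\ge1+\E\min\{Y,1\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=f_{[N],q}(S)$, so that $Y\le m$. Put $B=[K]\setminus(S+k)$ and
\[
\xi_n=H(A_n\mid A_1,\dots,A_{n-1},x_B),\qquad \xi(C)=\sum_{n\in C}\xi_n .
\]
The $N$ answers together determine $x_k$, so~\eqref{eq:inc} gives
\[
\xi([N])=f_{[N],q}(S+k)=1+m .
\]
Conditioning does not increase entropy, so $X\ge\xi(C)$ by the chain rule.
Therefore $\nu\,\E X\ge\nu\,\E\xi(C)=1+m$, which proves~(i).

For (ii), define
\[
\phi(z)=\nu z-(z-1)^+-\min\{z,m\}.
\]
This function is non-decreasing because $\nu\ge2$. Since $Y\le\min\{X,m\}$,
\begin{multline*}
\nu\min\{X,1\}+(\nu-1)(X-1)^+-\min\{Y,1\}\\
\ge\phi(X)\ge\phi(\xi(C)).
\end{multline*}
It remains to show that $\E\phi(\xi(C))\ge1$. Let $\overline C=[N]\setminus C$.
Using $\xi(C)-1=m-\xi(\overline C)$ and $\min\{z,m\}=m-(m-z)^+$, we find
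\[
\E\phi(\xi(C))=1+\E\bigl(m-\xi(C)\bigr)^+-\E\bigl(m-\xi(\overline C)\bigr)^+ .
\]
As $N-T\ge T$, we may choose a uniform $T$-subset $C'$ of $\overline C$. Then $C'$
has the same distribution as $C$, and $\xi(\overline C)\ge\xi(C')$. So the last
expectation is at most the one before it.
\end{proof}

We now average over all sets of a given size. List the unwanted indices in a
uniformly random order $j_1,\dots,j_{K-1}$, independent of $V$ given $\theta$. Let
$S_s=\{j_1,\dots,j_s\}$, with $S_0=\emptyset$. Given a set function $g_v$ for each
view $v$, define
\begin{align*}
u_s&=\nu\,\E g_V(S_s+\theta) &&(0\le s\le K-1),\\
\alpha_s&=\nu\,\E g_V(\theta\mid S_s)&&(1\le s\le K-1),\\
\beta_s&=\nu\,\E g_V(j_s\mid S_{s-1}+\theta)&&(1\le s\le K-1).
\end{align*}
Thus $u_s$ is the size of layer $s$. The numbers $\alpha_s$ and $\beta_s$ measure
the same increment, first for the wanted file and then for an unwanted one. For
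$s\ge1$ the definitions give
\begin{equation}\label{eq:layers}
\beta_s=u_s-u_{s-1},\qquad \nu\,\E g_V(S_s)=u_s-\alpha_s .
\end{equation}

\subsection{Differential privacy}

The lower bound in Theorem~\ref{thm:olddp} applies the privacy condition to entire
conditional entropies. We apply it only to the increments between layers.

\begin{theorem}\label{thm:dp}
Suppose that a protocol is $(\eps,\delta_C)$-private for each coalition $C$, and
let $\delta$ be the average of the numbers $\delta_C$. Then
\[
D\ge1+c_\eps(1-\nu\delta)^+ .
\]
\end{theorem}

\begin{proof}
Take $g_v=f_v$. Averaging Lemma~\ref{lem:pair}(i) and using~\eqref{eq:layers}, we
obtain $u_0\ge1$ and
\begin{equation}\label{eq:pairavg}
\nu u_s\ge\nu+u_s-\alpha_s\qquad(1\le s\le K-1).
\end{equation}
By~\eqref{eq:download} and monotonicity, $D\ge u_{K-1}\ge u_0\ge1$.

Write $\E_k$ for expectation under $P_k$. If $\varphi$ is a function of $Q_C$ with
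values in $[0,1]$, then integrating the privacy condition over the level sets of
$\varphi$ gives $\E_k\varphi\le e^\eps\E_j\varphi+\delta_C$. Fix distinct indices
$k,j$ and an $(s-1)$-set $S$ that contains neither. By~\eqref{eq:inc} we may take
$\varphi=f_{C,Q}(k\mid S+j)$. Averaging over $C$ gives
\[
\E_kf_V(k\mid S+j)\le e^\eps\,\E_jf_V(k\mid S+j)+\delta .
\]
Now average over all triples $(k,j,S)$ and multiply by $\nu$. On the left the
wanted index is $k$, and we get $\alpha_s$. On the right the wanted index is $j$,
and the expectation becomes $\beta_s$. Hence
\begin{equation}\label{eq:balance}
\alpha_s\le e^\eps(u_s-u_{s-1})+\nu\delta .
\end{equation}
Combining~\eqref{eq:pairavg} and~\eqref{eq:balance},
\[
(e^\eps+\nu-1)(u_s-1)\ge e^\eps(u_{s-1}-1)+1-\nu\delta ,
\]
that is,
\[
u_s-1\ge\lambda(u_{s-1}-1)+(1-\lambda)\frac{1-\nu\delta}{\nu-1}.
\]
Since $u_0\ge1$, induction gives
\[
u_s-1\ge(1-\lambda^s)\frac{1-\nu\delta}{\nu-1}.
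\]
The theorem follows on taking $s=K-1$ and recalling that $D\ge1$.
\end{proof}

\subsection{Maximal leakage}

Let $P$ be the largest probability with which $\theta$ can be guessed from $V$. It
is the average of $2^{\rho_C}/K$ over all coalitions.

\begin{theorem}\label{thm:guess}
If $T\le N/2$, then every protocol satisfies
\[
D\ge1+c\Bigl(1-\nu\,\frac{KP-1}{K-1}\Bigr)^+ .
\]
\end{theorem}

\begin{proof}
We have seen that $D\ge1$, so we may ignore the positive part. This time take
$g_v=\min\{f_v,1\}$. The increments
\[
g_v(j\mid S)=\min\bigl\{f_v(j\mid S),\,(1-f_v(S))^+\bigr\}
\]
are again non-negative, and they do not increase as $S$ grows. Let
\[
\eta=\nu\,\E\bigl(f_V([K])-1\bigr)^+,\qquad
\sigma=1-\frac{\nu-1}{\nu}\,\eta .
\]
By~\eqref{eq:download}, $D\ge u_{K-1}+\eta$.

Average Lemma~\ref{lem:pair}(ii), and bound $f_V(S_s+\theta)$ by $f_V([K])$ in its
second term. With~\eqref{eq:layers}, this gives $u_0\ge\sigma$ and
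\[
u_s\ge\sigma+\frac1\nu\,(u_{s-1}+\beta_s-\alpha_s)\qquad(1\le s\le K-1).
\]
Put $w_s=\nu^{s-K}$, so that $w_1+\dots+w_{K-1}=c$. Iterating the recursion,
\[
u_{K-1}\ge(1+c)\sigma-\sum_{s=1}^{K-1}w_s(\alpha_s-\beta_s).
\]
Now $(1+c)(\nu-1)/\nu=1-\nu^{-K}<1$, so $(1+c)\sigma+\eta\ge1+c$. Therefore
\begin{equation}\label{eq:imbalance}
D\ge1+c-\sum_{s=1}^{K-1}w_s(\alpha_s-\beta_s).
\end{equation}

We next express the sum in~\eqref{eq:imbalance} through a guessing rule. For a
fixed view $v$ and index $k$, let
\begin{align*}
a_s(v,k)&=\E g_v(k\mid S_s),\\
b_s(v,k)&=\E g_v(j_s\mid S_{s-1}+k),
\end{align*}
where the expectations are over a uniform ordering $j_1,\dots,j_{K-1}$ of
$[K]\setminus\{k\}$. Then $\alpha_s=\nu\,\E a_s(V,\theta)$ and
$\beta_s=\nu\,\E b_s(V,\theta)$. Define
\[
r_v(k)=\frac1K+\frac{K-1}{Kc}\sum_{s=1}^{K-1}w_s\bigl(a_s(v,k)-b_s(v,k)\bigr).
\]
We claim that $r_v$ is a probability distribution on $[K]$.

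The averages of $a_s(v,k)$ and of $b_s(v,k)$ over $k\in[K]$ are equal. Indeed, each
is the mean of $g_v(i\mid R)$ over all $s$-sets $R$ and all $i\notin R$. Hence
$\sum_kr_v(k)=1$.

To see that $r_v(k)\ge0$, note that $a_s(v,k)\ge0$. The sequence $b_s(v,k)$ is
non-increasing in $s$, because
\[
g_v(j_{s+1}\mid S_s+k)\le g_v(j_{s+1}\mid S_{s-1}+k)
\]
and the right side has the same distribution as $g_v(j_s\mid S_{s-1}+k)$. The
sequence $w_s$ is increasing. So Chebyshev's sum inequality gives
\begin{align*}
\sum_{s=1}^{K-1}w_sb_s(v,k)&\le\frac c{K-1}\sum_{s=1}^{K-1}b_s(v,k)\\
&=\frac c{K-1}\bigl(g_v([K])-g_v(\{k\})\bigr)\le\frac c{K-1}.
\end{align*}
The last step is where the truncation $g_v\le1$ is used. Thus $r_v(k)\ge0$, and the
claim is proved.

A coalition with view $v$ may guess $k$ with probability $r_v(k)$. Hence
$\E r_V(\theta)\le P$, and so
\[
\sum_{s=1}^{K-1}w_s(\alpha_s-\beta_s)
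=\nu c\,\frac{K\,\E r_V(\theta)-1}{K-1}
\le\nu c\,\frac{KP-1}{K-1}.
\]
Substituting this in~\eqref{eq:imbalance} completes the proof.
\end{proof}

\begin{remark}
Some restriction on $T$ is necessary. Take $N=K=4$ and $T=3$, and split the files
into two pairs. The user downloads the pair that contains the wanted file from one
uniformly chosen server. Then $D=2$ and $KP=7/4$, whereas the expression in
Theorem~\ref{thm:guess} equals $69/32$.
\end{remark}

\section{Constructions and Upper Bounds}\label{sec:constructions}

We now show that the bounds of Section~\ref{sec:lower} are attained. Both
constructions are known, and we include their short analyses for completeness.

\subsection{Servers that do not collude}

The first construction is the code of Tian, Sun and Chen~\cite{TSC}, with the
probabilities found by Zhao et al.~\cite{ZHTS}. It generalises the example in the
introduction.

\begin{construction}[$T=1$, $L=N-1$]\label{con:layer}
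Write each file as $x_j=(x_{j,1},\dots,x_{j,N-1})$, and set $x_{j,0}=0$. A query is
a vector $y\in\{0,\dots,N-1\}^K$. Its answer is the symbol $\sum_jx_{j,y_j}$,
except that the zero query has an empty answer. Let $\mathrm{wt}_k(y)$ be the
number of non-zero entries of $y$ outside position $k$.

To retrieve $x_k$, the user chooses a vector $z$ with $z_k=0$, with probability
$\lambda^{K-1}e^{-\eps\,\mathrm{wt}_k(z)}$. The $N$ vectors that agree with $z$
outside position $k$ are sent to the $N$ servers in uniformly random order.
\end{construction}

\begin{theorem}\label{thm:layer}
Construction~\ref{con:layer} is $(\eps,0)$-private for each server, and its
download is $1+c_\eps$.
\end{theorem}

\begin{proof}
The probabilities add up to $1$, since $\lambda(1+(N-1)e^{-\eps})=1$. Subtracting
the answer to $z$ from the other $N-1$ answers gives the symbols of $x_k$. A given
server receives $y$ with probability
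$N^{-1}\lambda^{K-1}e^{-\eps\,\mathrm{wt}_k(y)}$, and
$|\mathrm{wt}_k(y)-\mathrm{wt}_j(y)|\le1$. This proves privacy. The user downloads
$N$ symbols unless $z=0$, in which case one answer is empty. So
$D=(N-\lambda^{K-1})/(N-1)=1+c_\eps$.
\end{proof}

The second construction adds the option of asking one server for the whole file, as
in~\cite{QZTL,HZZT}. It applies for every $T$.

\begin{construction}\label{con:mix}
Take a protocol with download $1+d$, called the \emph{base}, and numbers
$p_1,\dots,p_N\ge0$ with sum $p\le1$. With probability $1-p$ the user runs the
base. With probability $p_n$ the user asks server $n$ for $x_k$, and asks the other
servers for nothing. These requests are new queries, distinct from those of the
base.
\end{construction}

\begin{theorem}\label{thm:mix}
Construction~\ref{con:mix} has download $1+(1-p)d$. Let $p_C=\sum_{n\in C}p_n$.
\begin{enumerate}
\item[(i)] If the base is $(\eps,0)$-private for $C$, then the new protocol is
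$(\eps,p_C)$-private for $C$.
\item[(ii)] If the base is $(0,0)$-private for $C$, then
$2^{\rho_C}=1+(K-1)p_C$ and $I(\theta;Q_C)=p_C\log_2K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The download is $p+(1-p)(1+d)$. With probability $1-p$ the coalition sees a view of
the base, and with probability $p-p_C$ it is asked for nothing. With probability
$p_C$ it receives a request that names the wanted file. These three cases give
disjoint sets of views, and their probabilities do not depend on the wanted file.
Both statements now follow from the definitions.
\end{proof}

Together with Theorems~\ref{thm:dp} and~\ref{thm:guess}, this gives the complete
answer when there is no collusion.

\begin{corollary}\label{cor:single}
Let $T=1$, and let $N,K\ge2$ be arbitrary.
\begin{enumerate}
\item[(i)] The least download of a protocol that is $(\eps,\delta_n)$-private for
server $n$, for every $n$, is
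\[
1+c_\eps\Bigl(1-\sum_{n=1}^N\delta_n\Bigr)^+ .
\]
\item[(ii)] The least download of a protocol whose maximal leakage to server $n$ is
at most $\rho_n$, for every $n$, is
\[
1+c\Bigl(1-\sum_{n=1}^N\frac{2^{\rho_n}-1}{K-1}\Bigr)^+ .
\]
\end{enumerate}
In particular, \eqref{eq:maindp} and~\eqref{eq:mainml} hold when $T=1$.
\end{corollary}

\begin{proof}
The lower bounds are Theorems~\ref{thm:dp} and~\ref{thm:guess} with $\nu=N$. For
the upper bound in~(i), apply Construction~\ref{con:mix} with
Construction~\ref{con:layer} as the base. Choose $p_n\le\delta_n$ so that
$p=\min\{1,\sum_n\delta_n\}$. For~(ii), do the same with $\eps=0$ and with
$(2^{\rho_n}-1)/(K-1)$ in place of $\delta_n$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:single} gives
\[
\Ddp(\eps,0)=\frac{N-\lambda^{K-1}}{N-1}.
\]
So for fixed $N$ and $\eps$, the benefit of leakage vanishes exponentially in $K$.
If $e^\eps=aK$ with $a>0$ fixed, then $\lambda^{K-1}\to e^{-(N-1)/a}$. Keeping the
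download a fixed distance below $N/(N-1)$ therefore requires $\eps\ge\ln K-O(1)$.
The logarithmic growth achieved in~\cite{ZHTS} cannot be avoided.
\end{remark}

\subsection{Servers that collude}

For $T>1$ we use the following theorem of Sun and Jafar~\cite{SJ2}: for all $N$,
$K$ and $T<N$, and for suitable $\F$ and $L$, there is a protocol with download
$1+c$ that is $(0,0)$-private for every coalition. We take it as the base of
Construction~\ref{con:mix}, with $p_n=p/N$ for all $n$. Then $p_C=p/\nu$ for every
coalition.

\begin{corollary}\label{cor:collude}
Let $1\le T<N$.
\begin{enumerate}
\item[(i)] For all $\eps,\delta\ge0$,
\[
c_\eps(1-\nu\delta)^+\le\Ddp(\eps,\delta)-1\le c\,(1-\nu\delta)^+ .
\]
The two bounds differ by at most $\lambda^{K-1}/(\nu-1)$, and they coincide when
$\eps=0$.
\item[(ii)] If $T\le N/2$, then~\eqref{eq:mainml} holds for all $\rho\ge0$.
\end{enumerate}
\end{corollary}

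\begin{proof}
The lower bounds are Theorems~\ref{thm:dp} and~\ref{thm:guess}. The upper bounds
follow from Theorem~\ref{thm:mix}, with $p=\min\{1,\nu\delta\}$ in~(i) and
$p=\min\{1,\nu(2^\rho-1)/(K-1)\}$ in~(ii). Finally,
$c-c_\eps=(\lambda^{K-1}-\nu^{1-K})/(\nu-1)$.
\end{proof}

\section{Leakage Measured by Mutual Information}\label{sec:mi}

Theorem~\ref{thm:guess} applies to any measure of leakage that controls the
probability of guessing $\theta$. For mutual information it shows that
Construction~\ref{con:mix} is asymptotically optimal as the number of files grows.

\begin{theorem}\label{thm:mi}
If $T\le N/2$, then for all $\rho\ge0$,
\[
c\Bigl(1-\frac{\nu(\rho+1)}{\log_2K}\Bigr)^+\le\Dmi(\rho)-1
\le c\Bigl(1-\frac{\nu\rho}{\log_2K}\Bigr)^+ .
\]
The two bounds differ by less than $2/\log_2K$.
\end{theorem}

\begin{proof}
For the upper bound, use the protocol of Corollary~\ref{cor:collude} with
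$p=\min\{1,\nu\rho/\log_2K\}$, and apply Theorem~\ref{thm:mix}(ii).

For the lower bound, note that $I(\theta;V)$ is the average of $I(\theta;Q_C)$ over
all coalitions, so it is at most $\rho$. Fano's inequality gives
$P\le(\rho+1)/\log_2K$. Since $(KP-1)/(K-1)\le P$, the bound follows from
Theorem~\ref{thm:guess}.

The difference between the bounds is at most $\nu c/\log_2K$, and
$\nu c<\nu/(\nu-1)\le2$.
\end{proof}

In particular, suppose that each coalition may learn a fixed fraction $\gamma$ of
the $\log_2K$ bits of the index. For fixed $N$ and $T\le N/2$, we have
\[
\lim_{K\to\infty}\Dmi(\gamma\log_2K)=1+\frac{(T-\gamma N)^+}{N-T}.
\]

\end{document}
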